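\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{con}{Conjecture}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof}\ \ }
\def\qed{~~\vrule height8pt width4pt depth0pt}
\def\per{\operatorname{per}}
\def\eps{\epsilon}
\def\no{\noindent}

\begin{document}

\title{The number of Hamilton cycles\\ in an arbitrary tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the number of Hamilton cycles in any $k$-connected $n$-tournament
with adjacency matrix $A$ equals the permanent of $I+A$ to within a factor
$(6k)^{6n/k}$. No regularity or expansion is assumed. When $k\to\infty$, the
number is consequently given up to a factor $e^{o(n)}$ by a maximum of entropy,
and its least possible value is $((1+o(1))k/(e\log k))^n$ provided that
$k=o(n/\log\log n)$. It can also be approximated to any fixed relative error in
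time $n^{O(\sqrt n)}$ for every tournament, and in polynomial time if $k$ is
linear in $n$. All of this applies equally to Hamilton paths.
\end{abstract}

\no{\small AMS Classifications: 05C20, 05C30, 05C45, 05A16, 15A15, 68W20}

\section{Results}

Let $T$ be a tournament on a set $V$ of $n\ge3$ vertices. Paths and cycles are
always directed, and logarithms are natural. We write $H(T)$ and $H'(T)$ for the
numbers of Hamilton cycles and Hamilton paths of $T$. Their means in a random
tournament are $g(n)=(n-1)!/2^n$ and $g'(n)=n!/2^{n-1}$. We call $T$
{\em $k$-connected} if $n>k$ and $T$ remains strongly connected whenever fewer
than $k$ vertices are deleted. All in- and out-degrees are then at least $k$, so
$n>2k$.

The study of these numbers goes back to Szele~\cite{S}. Upper bounds on their
maxima were found by Alon~\cite{A} and by Friedgut and Kahn~\cite{FK}, and lower
bounds by Adler, Alon and Ross~\cite{AAR} and by Wormald~\cite{W}. Divoux and
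Wang~\cite{DW} recently confirmed Wormald's asymptotic conjecture, by showing that
the maximum of $H(T)$ is $(\cosh1/\cos1+o(1))g(n)$. Much less is known away from
the maximum. Classical theorems of R\'edei and Camion give $H'(T)\ge1$ for every
$T$, and $H(T)\ge1$ if $T$ is strongly connected. In the strongly connected case
the least value of $H'(T)$ has order $5^{n/3}$, by work of Moon and
Busch~\cite{B}. Thomassen~\cite{T} proved that $H(T)$ is exponentially large if $T$
is 2-connected. For regular tournaments, whose minimum is asked about
in~\cite{FK,W}, Cuckler~\cite{C} proved that $H(T)\ge n!/(2+o(1))^n$. This was
extended to dense, nearly regular oriented graphs by Ferber, Krivelevich and
Sudakov~\cite{FKS}.

Wormald's stated purpose in~\cite{W} was to learn which features of a tournament
govern its number of Hamilton cycles. The estimates in~\cite{C,DW,FKS} answer this
for tournaments that are close to regular. Here we give an answer for arbitrary
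tournaments, including those close to transitive. Its accuracy depends only on the
connectivity.

Let $A$ be the adjacency matrix of $T$, and put
$$Z(T)=\per(I+A).$$
This counts the sets of vertex-disjoint cycles in $T$, the empty set included.

\begin{thm}\label{t:main}
Every tournament satisfies $H(T)\le Z(T)\le H'(T)$. If $T$ is $k$-connected, where
$k\ge1$, then
$$H'(T)\le(6k)^{6n/k}H(T).$$
\end{thm}

All proofs are deferred to Section~2. The table shows the three quantities for the
directed triangle $C_3$, the regular 5-tournament $R_5$ and the Paley tournament
$Q_7$.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$T$ & $C_3$ & $R_5$ & $Q_7$\\ \hline\hline
$H(T)$ & 1 & 2 & 24\\ \hline
$Z(T)$ & 2 & 13 & 144\\ \hline
$H'(T)$ & 3 & 15 & 189\\ \hline
\end{tabular}
\end{center}

When $k$ is linear in $n$, the factor in Theorem~\ref{t:main} is polynomial. This
is the best one can expect, since $H'\ge nH$. For fixed $k$ an exponential factor
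is needed. To see this, replace the vertices of $C_3$ by transitive tournaments of
orders $k$, $k$ and $n-2k$. A set of disjoint cycles passes through the large part
at most $k$ times, and each vertex of that part is either assigned to one of these
passages or left out. So $H$ has order $k^n$, while $Z$ has order $(k+1)^n$. The
exponent in the theorem is thus correct to within a factor $O(\log 2k)$.

The permanent can in turn be replaced by the solution of a concave maximisation
problem. Define
$$\eta(T)=\max\sum_{u,v}p_{uv}\log(1/p_{uv}),$$
where $(p_{uv})$ ranges over the doubly stochastic matrices that vanish wherever
$I+A$ does.

\begin{thm}\label{t:entropy}
If $T$ is $k$-connected, where $k\ge1$, then
$$\log H(T)=\eta(T)-n+O\Bigl(\frac n{\log(k+1)}\Bigr)$$
with an absolute implied constant. The same is true of $\log H'(T)$.
\end{thm}

Cuckler and Kahn~\cite{CK} proved a formula of this type for graphs of minimum
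degree at least $n/2$. For tournaments, the error is $o(n)$ as soon as $k$ tends to
infinity, however slowly. The example above shows that this fails for bounded $k$.

We next find the rate of exponential growth in Thomassen's theorem, asymptotically
in the connectivity. Let $\mu(n,k)$ be the minimum of $H(T)$ over all
$k$-connected $n$-tournaments.

\begin{thm}\label{t:min}
If $k\to\infty$ and $k=o(n/\log\log n)$, then
$$\mu(n,k)=\Bigl((1+o(1))\frac k{e\log k}\Bigr)^n.$$
The lower bound holds whenever $k\to\infty$ and $k=o(n)$. Both statements remain
true for Hamilton paths.
\end{thm}

Here $n$ may be arbitrarily large compared with $k$. Apart from an adjustment at
each end, the tournament giving the upper bound is the transitive tournament on
$1,\ldots,n$ with the arcs from $i$ to $i+k$ reversed.

The last result concerns finding $H(T)$ for a given tournament.

\begin{thm}\label{t:alg}
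There is a randomised algorithm which, given any tournament $T$ and $0<\eps<1$,
runs in time $n^{O(\sqrt n)}\eps^{-O(1)}$ and with probability at least $3/4$
returns $H(T)$ and $H'(T)$ to within factors $1\pm\eps$. For $k$-connected $T$ the
same can be done in time $(2k)^{O(n/k)}(n/\eps)^{O(1)}$. Computing either number
exactly is {\rm\#P}-complete.
\end{thm}

In particular, for fixed $c>0$ there is a fully polynomial randomised
approximation scheme for $cn$-connected tournaments. The closest earlier result of
this kind is that of Dyer, Frieze and Jerrum~\cite{DFJ} for dense graphs. Like
them, we sample cycle covers and keep the connected ones.

\smallskip
\no{\bf Notes \ } For regular $T$, Theorem~\ref{t:main} and the van der Waerden
bound~\eqn{vdw} give
$$H'(T)\ge n!\Bigl(\frac{n+1}{2n}\Bigr)^n\ge g'(n).$$
So for every odd $n$, every regular tournament has at least the average number of
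Hamilton paths. For cycles in large regular tournaments the method of~\cite{DW} is
more precise than ours. It gives
$H(T)\sim g(n)\prod(1+\lambda^2)/(1-\lambda^2)$, with the product over the pairs
$\pm i\lambda$ of eigenvalues of $(A-A^{\sf T})/n$, and this is at least
$(e-o(1))g(n)$. We make no use of that formula. (The smaller constant $1.63$
in~\cite{W} comes from the circulant with differences $1,3,4,5$ modulo 9. This is
not a tournament, as $5\equiv-4$.)

\bigskip
\no{\bf Concluding Remarks and Conjectures}
\smallskip

Theorem~\ref{t:alg} falls short of polynomial time when the connectivity is
sublinear. The worst case for our method is connectivity near $\sqrt n$. There the
separators are too large to be handled by enumeration, and the bound of
Theorem~\ref{t:main} is superpolynomial. We believe that this reflects only the
method.

\begin{con}
There is a fully polynomial randomised approximation scheme for $H(T)$ on the class
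of all tournaments.
\end{con}

We have not determined the growth rate of $\mu(n,k)$ for any particular $k\ge2$,
and the case $k=2$ would already be of interest.

\begin{con}
For each fixed $k$, the limit $\lim_{n\to\infty}\mu(n,k)^{1/n}$ exists.
\end{con}

Finally, the proof of Theorem~\ref{t:min} suggests that a typical set of disjoint
cycles in the extremal tournament misses about $(n\log k)/k$ vertices. This points
to the following.

\begin{con}
There is a constant $c>0$ such that, for all $k\ge2$ and all sufficiently large
$n$, some $k$-connected $n$-tournament has $Z(T)\ge k^{cn/k}H(T)$.
\end{con}

\section{Proofs}

Write $u\to v$ if $uv$ is an arc. Let $N[u]$ consist of $u$ and its out-neighbours,
and put $N[S]=\bigcup_{u\in S}N[u]$. A {\em cover} is a permutation $\sigma$ of $V$
with $\sigma(u)\in N[u]$ for all $u$, so $Z(T)$ is the number of covers. Fixed
points are counted among the cycles of a cover. The all-ones matrix is $J$, and
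$A[F]$ is the principal submatrix of $A$ on $F$. An empty matrix has determinant
and permanent 1.

The identity in our first lemma is known, in a form valid for all digraphs;
see~\cite{GJ,Wi}. The positivity of the determinants is a standard property of
tournament matrices~\cite{BG}. We include proofs of both.

\begin{lemma}\label{l:identity}
For every tournament with at least one vertex,
$$H'(T)=\sum_{F\subseteq V}\det(I+A[F])\,\per A[V\setminus F],$$
and each determinant is at least $1$. Hence $H'(T)\ge Z(T)$.
\end{lemma}

\proof
Since $I+A^{\sf T}=J-A$,
$$\det(I+A[F])=\sum_\sigma(-1)^{c(\sigma)}\prod_{v\in F}(A-J)_{v\sigma(v)},$$
where $\sigma$ runs over the permutations of $F$ and $c(\sigma)$ is its number of
cycles. Expand by choosing in each row either $A$ or $-J$. If $-J$ is chosen in two
or more given rows, the resulting terms cancel, as they form a determinant with
equal rows. If it is chosen in no row, the terms correspond to partitions of $F$
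into cycles of $T$. If it is chosen in one row, they correspond to partitions of
$F$ into cycles and one path, which may be a single vertex. In both cases the sign
is $-1$ to the power of the number of cycles of $T$ used.

The right side of the identity therefore counts partitions of $V$ into cycles and
at most one path, where each cycle is placed either in $F$, with weight $-1$, or in
$V\setminus F$, with weight $1$. Only the partitions with no cycle survive, and
these are the Hamilton paths.

If $x$ is a real eigenvector of $I+A[F]$ with eigenvalue $\lambda$, then
$2\lambda x^{\sf T}x=x^{\sf T}(I+J)x>0$. The non-real eigenvalues come in conjugate
pairs. So $\det(I+A[F])$ is positive, and it is an integer. The last assertion
follows because $Z(T)=\sum_F\per A[V\setminus F]$. \qed

\medskip
Let $M_m$ be the number of covers with at most $m$ cycles. Merging cycles is a
familiar technique for tournaments (see~\cite{BJG}). The point of the next lemma is
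that a short cycle can always be absorbed by an operation that is cheap to undo.

\begin{lemma}\label{l:merge}
If $T$ is strongly connected and $1\le m\le n$, then
$$M_m\le\bigl(13e^3n^3/m^3\bigr)^mH(T).$$
\end{lemma}

\proof
Let $2\le j\le n$ and put $L=2n/j$. A cover $\sigma$ with exactly $j$ cycles has at
least $j/2$ cycles of length at most $L$. Let $Y=(y_0,\ldots,y_{q-1})$ be one of
them. From $(\sigma,Y)$ we construct a cover $\sigma'$ with fewer cycles. Indices
on a cycle are read modulo its length.

Suppose first that another cycle $X=(x_0,\ldots,x_{p-1})$ of $\sigma$ has arcs both
to and from $Y$. There are two cases.

\smallskip
\no(i) For some $a$ and $c$ we have $x_a\to y_{c+1}$ and $y_c\to x_{a+1}$. Insert
the path $y_{c+1},\ldots,y_c$ between $x_a$ and $x_{a+1}$. Then $(\sigma,Y)$ can be
recovered from $\sigma'$, the vertex $y_{c+1}$ and the number $q$.

\smallskip
\no(ii) There are no such $a$ and $c$. As $(a,c)$ runs over its $pq$ values, the
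arcs $x_ay_{c+1}$ and $y_cx_{a+1}$ that are present account once each for the $pq$
arcs between $X$ and $Y$. So exactly one of the two is present for every $(a,c)$.
That is, $x_a\to y_{c+1}$ if and only if $x_{a+1}\to y_c$. Hence the indicator of
$x_a\to y_c$ has the form $f(a+c)$, where $f$ is a non-constant function on the
integers having both $p$ and $q$ as periods. Choose $s$ and $t$ with
$0<t-s<\min(p,q)$ such that
$$f(s)=1,\quad f(s+1)=0,\quad f(t)=0,\quad f(t+1)=1.$$
Then $x_s\to y_0\to x_{s+1}$, $x_t\to y_1$ and $y_{q-1}\to x_{t+1}$. Insert $y_0$
after $x_s$, and insert $y_1,\ldots,y_{q-1}$ after $x_t$. Then $(\sigma,Y)$ can be
recovered from $\sigma'$, $y_0$, $q$ and $t-s$.

\smallskip
One possibility remains.

\smallskip
\no(iii) Every other cycle is either completely dominated by $Y$ or completely
dominates $Y$. By strong connectivity there is an arc $xw$ from a cycle $X$ of the
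first kind to a cycle $W$ of the second. Replace $Y$, $X$ and $W$ by the cycle
$$y_0,\ldots,y_{q-1},\ \sigma(x),\ldots,x,\ w,\ldots,\sigma^{-1}(w).$$
Given $\sigma'$, $y_0$ and $q$, we know $Y$. The set $X$ consists of the other
vertices of this cycle that are out-neighbours of $y_0$. So $(\sigma,Y)$ can again
be recovered.

\smallskip
Thus each $\sigma'$ comes from at most $nL+nL^2$ pairs if it has $j-1$ cycles, and
from at most $nL$ pairs if it has $j-2$. Since $L\ge2$,
$$\tfrac12j\,(M_j-M_{j-1})\le\tfrac32nL^2M_{j-1}.$$
This gives $M_j\le13(n/j)^3M_{j-1}$. The lemma follows from $M_1=H(T)$ and
$m!\ge(m/e)^m$. \qed

\medskip
A {\em near-cover} with ends $a$ and $b$ is a bijection
$\tau:V\setminus\{b\}\to V\setminus\{a\}$ with $\tau(u)\in N[u]$ for all $u\ne b$.
It consists of a path from $a$ to $b$, possibly trivial, and some cycles. Put
$S_0=\{b\}$ and, as long as $a\notin N[S_i]$, define
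$S_{i+1}=\{b\}\cup\tau^{-1}(N[S_i])$. Then
\begin{equation}\label{growth}
|S_{i+1}|=|N[S_i]|+1>|S_i|.
\end{equation}
So there is a first $i$ with $a\in N[S_i]$. We call it the {\em depth} of $\tau$.

\begin{lemma}\label{l:close}
Let $1\le m\le n$. The number of near-covers with at most $c$ cycles and depth less
than $m$ is at most $(en/m)^mM_{m+c}$.
\end{lemma}

\proof
Let $\tau$ be such a near-cover. Take a shortest sequence $u_0,u_1,\ldots,u_r$ such
that $u_0=b$, the other terms differ from $b$, and $v_i\in N[u_i]$ for all $i$,
where $v_i=\tau(u_{i+1})$ for $i<r$ and $v_r=a$. By the definition of depth, $r<m$.
By minimality the $u_i$ are distinct, and $v_j\notin N[u_i]$ whenever $j>i$.

Put $U=\{u_0,\ldots,u_r\}$. Define $\sigma(u_i)=v_i$, and let $\sigma$ agree with
$\tau$ outside $U$. Then $\sigma$ is a cover. Each of its cycles either meets $U$
or is a cycle of $\tau$, so there are at most $m+c$ of them.

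We claim that $(\sigma,U)$ determines $\tau$. For distinct $u,u'\in U$, write
$u\succ u'$ if $\sigma(u')\in N[u]$. We have seen that $u_i\succ u_j$ implies
$i>j$. Also $u_{i+1}\succ u_i$, because $\sigma(u_i)=\tau(u_{i+1})$. So the
relation $\succ$ determines the order of the $u_i$, and hence $\tau$. There are at
most $(en/m)^m$ subsets of $V$ of size at most $m$. \qed

\medskip
The proofs of Theorems~\ref{t:entropy} and~\ref{t:min} use a representation of the
vertices by intervals. Let $T$ be strongly connected. Every arc lies on a cycle, so
every non-zero entry of $I+A$ is used by some cover. For a non-negative matrix with
this property, the theorem of Sinkhorn and Knopp~\cite{SK} gives a doubly
stochastic scaling. That is, there are real $\alpha_v$ and $\beta_v$ such that
$$\Pi_{uv}=(I+A)_{uv}\,e^{\alpha_u-\beta_v}$$
is doubly stochastic. As $\Pi_{uv}\le1$, we have $\alpha_u\le\beta_v$ whenever
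$v\in N[u]$. In particular $\alpha_v\le\beta_v$. Put
$\gamma_v=e^{\alpha_v-\beta_v}$ and $\phi_v=(\alpha_v+\beta_v)/2$, so that
\begin{equation}\label{form}
\Pi_{uv}=\sqrt{\gamma_u\gamma_v}\;e^{\phi_u-\phi_v}\qquad(v\in N[u]).
\end{equation}
For any $p$ allowed in the definition of $\eta$, Jensen's inequality gives
$$\sum p_{uv}\log(1/p_{uv})\le\sum p_{uv}\log(1/\Pi_{uv})=\sum_v(\beta_v-\alpha_v),$$
with equality at $p=\Pi$. Hence
\begin{equation}\label{eta}
\eta(T)=\sum_v\log(1/\gamma_v),\qquad Z(T)=e^{\eta(T)}\per\Pi .
\end{equation}

\begin{lemma}\label{l:scale}
Let $T$ be $k$-connected, where $k\ge1$.

\no{\rm(a)} For every interval $[a,b]$,
$\sum_{v:\,\phi_v\in[a,b]}\gamma_v\le b-a+2$.

\no{\rm(b)} $\sum_v\gamma_v\le\min\bigl(\eta(T)/k,\ n/\sqrt k\,\bigr)+\log n+3$.
\end{lemma}

\proof
(a) Let $W=\{v:\phi_v\in[a,b]\}$ and $s=\sum_{v\in W}\gamma_v$. Every two vertices
are joined by an arc, so by~(\ref{form}),
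$$\frac12\sum_{u,v\in W}\gamma_u\gamma_ve^{-|\phi_u-\phi_v|}
\le\sum_{u,v\in W}\sqrt{\gamma_u\gamma_v}\,\Pi_{uv}
\le\sum_{u,v\in W}\frac{\gamma_u+\gamma_v}2\,\Pi_{uv}\le s.$$
Let $f_x(t)=e^{x-t}$ for $t\ge x$, and $f_x(t)=0$ otherwise. Then
$\int f_xf_y=\frac12e^{-|x-y|}$. So the function
$G=\sum_{v\in W}\gamma_vf_{\phi_v}$ satisfies $\int G^2\le s$.

Let $\psi(t)$ be $0$ for $t<a$, $1$ on $[a,b]$, and $2e^{b-t}$ for $t>b$. Then
$\int\psi^2=b-a+2$, and $\int f_x\psi=1$ for every $x\in[a,b]$. By the
Cauchy--Schwarz inequality, $s^2=(\int G\psi)^2\le s(b-a+2)$.

(b) Let $R=\max(0,\,\max_v\alpha_v-\min_v\beta_v)$. For
$\min\beta_v<t<\max\alpha_v$, put $X_t=\{v:\alpha_v\le t\le\beta_v\}$. The other
vertices form the non-empty sets $\{v:\beta_v<t\}$ and $\{u:\alpha_u>t\}$, and no
arc goes from the second of these to the first. So $|X_t|\ge k$. Integrating over
$t$ and using~(\ref{eta}) gives $kR\le\eta(T)$.

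Next, the columns $v$ of $\Pi$ with $\beta_v<t$ receive all their mass from rows
$u$ with $\alpha_u\le t$. The number of these rows exceeds the number of these
columns by $|X_t|$. Therefore
$$k\le|X_t|=\sum_{\alpha_u\le t\le\beta_v}\Pi_{uv}
\le\Bigl(\sum_{\alpha_u\le t}e^{\alpha_u-t}\Bigr)
\Bigl(\sum_{\beta_v\ge t}e^{t-\beta_v}\Bigr).$$
Each of the last two factors has integral $n$ over the real line, and their mean is
at least $\sqrt k$ on an interval of length $R$. So $R\le n/\sqrt k$.

The vertices with $\gamma_v<1/n$ contribute at most 1 to $\sum\gamma_v$. For every
other vertex, $\phi_v$ is within $\frac12\log n$ of both $\alpha_v$ and $\beta_v$.
These values of $\phi_v$ therefore lie in an interval of length $R+\log n$, and we
apply (a). \qed

\bigskip
\no{\bf Proof of Theorem~\ref{t:main}\ }
Clearly $H\le Z$, and $Z\le H'$ by Lemma~\ref{l:identity}. Now let $T$ be
$k$-connected. If $S$ is non-empty and $N[S]\ne V$, then $N[S]\setminus S$
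separates $S$ from $V\setminus N[S]$, so $|N[S]|\ge|S|+k$. By~(\ref{growth}), every
near-cover has depth less than $m=\lceil n/k\rceil$. Hamilton paths are the
near-covers with no cycles. Since $n/m\le k$, Lemmas~\ref{l:close}
and~\ref{l:merge} give
$$H'(T)\le(ek)^mM_m\le(13e^4k^4)^mH(T)\le(6k)^{4m}H(T).$$
Finally, $m\le3n/(2k)$ because $n>2k$. \qed

\bigskip
\no{\bf Proof of Theorem~\ref{t:entropy}\ }
By Theorem~\ref{t:main} and~(\ref{eta}), it is enough to show that
$\log\per\Pi=-n+O(n/\log(k+1))$. The van der Waerden bound, proved by
Egorychev~\cite{E} and Falikman~\cite{F} for all doubly stochastic matrices, gives
\begin{equation}\label{vdw}
\per\Pi\ge n!/n^n\ge e^{-n}.
\end{equation}
As $\per\Pi\le1$, we may assume that $k$ is large. Put $r=\lfloor k^{1/8}\rfloor$,
and call an entry of $\Pi$ {\em large} if it exceeds $1/r$. We first show that the
large entries have total mass $O(n/\log k)$.

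Let $D=\sum\Pi_{uv}(\phi_u-\phi_v)_+$, where $x_+=\max(x,0)$. Since $\Pi$ is doubly
stochastic, $D$ also equals $\sum\Pi_{uv}(\phi_v-\phi_u)_+$. Using~(\ref{form}) and
$\sqrt{\gamma_u\gamma_v}\le(\gamma_u+\gamma_v)/2$, we obtain
$$D\le\frac12\sum_u\sum_v\gamma_v|\phi_u-\phi_v|e^{-|\phi_u-\phi_v|}=O(n).$$
The last step applies Lemma~\ref{l:scale}(a) to each unit interval.

If $\Pi_{uv}$ is large then, by~(\ref{form}), either $\gamma_u>r^{-2}$, or
$\gamma_v>r^{-2}$, or $\phi_u-\phi_v>\log r$. Also $\sum\gamma_v=O(n/\sqrt k)$ by
Lemma~\ref{l:scale}(b). So the large entries have total mass at most
$$2r^2\sum_v\gamma_v+\frac D{\log r}=O(n/\log k).$$

Let $b_u$ be the mass of the large entries in row $u$. That part of the row is
$b_u$ times a convex combination of unit vectors. The rest of the row has sum at
most 1 and entries at most $1/r$. It is therefore entrywise at most a convex
combination of vectors having $r$ entries $1/r$ and all other entries zero.
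Br\'egman's theorem~\cite{Br} states that a $0$-$1$ matrix with row sums $r_u\ge1$
has permanent at most $\prod_u(r_u!)^{1/r_u}$. Put $\theta=(r!)^{1/r}/r$, so that
$\theta\ge1/e$. Expanding the permanent linearly in each row gives
$$\per\Pi\le\prod_u(\theta+b_u)\le\theta^n\exp\Bigl(e\sum_ub_u\Bigr).$$
Since $\log\theta=-1+O((\log r)/r)$, the theorem follows. \qed

\bigskip
\no{\bf Proof of Theorem~\ref{t:min}\ }
In view of Theorem~\ref{t:entropy}, we need only estimate the minimum of $\eta(T)$.
Let $T$ be $k$-connected and put $w=\eta(T)/n$. By~(\ref{eta}), Jensen's inequality
and Lemma~\ref{l:scale}(b),
$$e^{-w}\le\frac1n\sum_v\gamma_v\le\frac wk+\frac{\log n+3}n.$$
If $k\to\infty$ and $k=o(n)$, the last term is $o((\log k)/k)$. So either
$w\ge\log k$ or $e^{-w}\le(1+o(1))(\log k)/k$. In both cases
$e^w\ge(1-o(1))k/\log k$, which proves the lower bound.

For the upper bound we may assume that $n\ge7k$. Start with the tournament on
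$1,\ldots,n$ in which $i\to j$ whenever $i<j$. Let $V_1,V_2,V_3$ be the first three
intervals of $k$ vertices and $V_4,V_5,V_6$ the last three, in increasing order.
Reverse all arcs between $V_1$ and $V_3$, all arcs between $V_4$ and $V_6$, and the
arcs from $i$ to $i+k$ for $2k<i\le n-3k$. Call the result $T$.

The residue classes modulo $k$ give $k$ disjoint paths from $V_4$ to $V_3$. Suppose
that fewer than $k$ vertices are deleted. One of these paths survives, and no $V_i$
becomes empty. So what remains of each of $V_1\cup V_2\cup V_3$ and
$V_4\cup V_5\cup V_6$ is strongly connected. Moreover $V_1$ dominates every vertex
greater than $3k$, and $V_6$ is dominated by every vertex up to $n-3k$. Hence $T$
is $k$-connected.

Let $x_1,\ldots,x_n$ be any reals. For doubly stochastic $p$ we have
$\sum p_{uv}(x_u-x_v)=0$. Adding this to the entropy of $p$, and applying Jensen's
inequality in each row, gives
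$$\eta(T)\le\sum_u\log s_u,\qquad\mbox{where }s_u=\sum_{v\in N[u]}e^{x_u-x_v}.$$
Put $\lambda=\log k-2\log\log k$, and let $x_v$ be $\lambda/k$ times the median of
$3k$, $v$ and $n-3k$.

The vertices $v\ge u$ lying in no $V_i$ contribute at most $1+k/\lambda$ to $s_u$.
The vertex $u-k$, if it is an out-neighbour, contributes at most
$e^\lambda=k/\log^2k$. Every other vertex of $N[u]$ lies in some $V_i$ and
contributes at most 1. So $s_u=O(k)$ for all $u$. If $3k<u\le n-4k$, then these
other vertices lie in $V_4\cup V_5\cup V_6$, and together they contribute at most
$3ke^{-\lambda}=3\log^2k$. So $s_u\le(1+o(1))k/\log k$ for all but $7k$ vertices.
Thus
$$\eta(T)\le n\log\frac k{\log k}+o(n)+O(k\log\log k),$$
and the last term is $o(n)$ by hypothesis. \qed

\bigskip
\no{\bf Proof of Theorem~\ref{t:alg}\ }
We use the theorem of Jerrum, Sinclair and Vigoda~\cite{JSV}. For a bipartite graph
with $n$ vertices in each class, the number of perfect matchings can be estimated
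with relative error $\eps$ and failure probability $\delta$ in time polynomial in
$n$, $1/\eps$ and $\log(1/\delta)$. Within the same time, a perfect matching can be
sampled from a distribution at total variation distance at most $\eps$ from
uniform.

\smallskip
\no{\em The $k$-connected case.}
Covers are the perfect matchings of a bipartite graph. By Theorem~\ref{t:main}, a
proportion at least $(6k)^{-6n/k}$ of them are Hamilton cycles. So we estimate $Z$,
and estimate this proportion by sampling.

Near-covers with given ends are also the perfect matchings of a bipartite graph.
With $m=\lceil n/k\rceil$, Lemma~\ref{l:close} bounds the total number of
near-covers by $(ek)^mZ\le(ek)^mH'$. So the same method applies to paths.

\smallskip
\no{\em The general case.}
Add to $T$ a vertex dominating $V$ and a vertex dominated by $V$, with an arc from
the second to the first. The Hamilton cycles of the new tournament correspond to
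the Hamilton paths of $T$. So it suffices to treat $H$, and we may assume that $T$
is strongly connected.

Label the vertices $1,\ldots,n$ in non-increasing order of out-degree, and put
$K=\lceil\sqrt n\,\rceil$. Call $i\in\{0,\ldots,n\}$ {\em narrow} if there are at
most $6K$ vertex-disjoint arcs from $(i,n]$ to $[1,i]$. This can be tested in
polynomial time. At a narrow $i$, any cover has at most $6K$ crossing arcs in each
direction. A {\em block} is an interval $W=(i,i']$ between consecutive narrow
values.

We first check that small separators occur near narrow values. This use of the
degree ordering follows Pilipczuk~\cite{P}. Let $(P,X,S)$ be a partition of $V$
with $|X|\le K$ and no arc from $S$ to $P$, and put $p=|P|$. Vertices of $P$ have
out-degree at least $|S|$. A vertex of $S$ with this property has in-degree less
than $K$ within $S$, and there are at most $2K$ such vertices. Similarly, vertices
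of $S$ have out-degree less than $|S|+|X|$. A vertex of $P$ with this property has
out-degree less than $K$ within $P$, and there are at most $2K$ of these. It
follows that
\begin{equation}\label{order}
P\subseteq[1,p+3K],\qquad S\subseteq(p-2K,n].
\end{equation}
Every arc from $(p,n]$ to $[1,p]$ therefore meets $X\cup(p-2K,p+3K]$. So $p$ is
narrow.

Now let $\tau$ be a near-cover whose ends $a$ and $b$ lie in one block $(i,i']$. We
claim that its depth is at most $6K$. For each $j$ less than the depth, put
$X_j=N[S_j]\setminus S_j$ and $P_j=V\setminus N[S_j]$. By~(\ref{growth}), fewer
than $n/K\le K$ of these $j$ have $|X_j|>K$, and $|P_j|$ is strictly decreasing. If
$|X_j|\le K$, then $|P_j|$ is narrow. Since $a\in P_j$ and $b\in S_j$,
(\ref{order}) then places $|P_j|$ in $(i-3K,i]\cup[i',i'+2K)$. This allows at most
$5K$ values, and the claim follows.

For a block $W$, let $\Omega_W$ be the set of covers in which every cycle meets
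$W$. We show that
\begin{equation}\label{omega}
|\Omega_W|\le n^{O(K)}H(T).
\end{equation}
A cover has at most $24K$ arcs with exactly one end in $W$. So a member of
$\Omega_W$ has at most $12K$ cycles not contained in $W$. Fix these cycles, and let
$U\subseteq W$ be the set of remaining vertices. The covers for which $U$ is empty
number at most $M_{12K}$ in all. If $U$ is not empty, the number of ways to
complete the cover is at most $Z(T[U])$, which is at most $H'(T[U])$ by
Lemma~\ref{l:identity}. A Hamilton path of $T[U]$ and the fixed cycles together
form a near-cover with at most $12K$ cycles and depth at most $6K$.
Lemmas~\ref{l:close} and~\ref{l:merge} now give~(\ref{omega}).

If there is only one block, then~(\ref{omega}) says that $Z\le n^{O(K)}H$, and we
sample covers as before. So assume that there are several. For a block $W$, let $E$
be a set of at most $24K$ arcs, each with exactly one end in $W$, having distinct
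heads and distinct tails. A {\em filling} is a bijection $\sigma$ from the vertices
of $W$ that are not tails in $E$ to those that are not heads in $E$, with
$\sigma(u)\in N[u]$ for all $u$. The number $z(W,E)$ of fillings counts the perfect
matchings of a bipartite graph.

A filling without cycles consists of paths, which define a pairing $\pi$ of the
arcs entering $W$ with the arcs leaving $W$. Let $z(W,E,\pi)$ be the number of such
fillings with pairing $\pi$. There are $n^{O(K)}$ triples $(W,E,\pi)$, and
\begin{equation}\label{dp}
H(T)=\sum\prod_Wz(W,E_W,\pi_W).
\end{equation}
Here the sum is over all choices of one triple for each block such that the sets
$E_W$ agree on the arcs between blocks and the pairings join up into a single
cycle.

Given values for the factors, this sum can be evaluated block by block in time
$n^{O(K)}$. At a narrow $i$ we need only record the at most $12K$ crossing arcs and
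the way they are paired by paths in $[1,i]$, rejecting any cycle that closes before
the last block.

Let $\delta>0$. For each $(W,E)$ with $z(W,E)>0$, estimate $z(W,E)$ and sample
fillings. Replace $z(W,E,\pi)$ by zero if the observed frequency of $\pi$ is below
$\delta/2$. In total time $n^{O(K)}(\eps\delta)^{-O(1)}$ we can ensure, with
probability at least $9/10$, that
\begin{itemize}
\item every discarded triple satisfies $z(W,E,\pi)\le\delta z(W,E)$, and
\item every other $z(W,E,\pi)$ is known with relative error at most $\eps/(10n)$.
\end{itemize}
Then~(\ref{dp}) gives, with relative error at most $\eps/4$, the number of Hamilton
cycles that use no discarded triple.

It remains to bound the number of the others. Fix $W$, and fix those arcs of a
Hamilton cycle that have an end outside $W$. These arcs determine $E$, and each of
the $z(W,E)$ fillings completes them to a member of $\Omega_W$. At most
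$n^{O(K)}\delta z(W,E)$ of the fillings belong to discarded triples. Summing over
$W$ and the fixed arcs, and using~(\ref{omega}), we lose at most
$n^{O(K)}\delta H(T)$ cycles. This is at most $\eps H(T)/4$ if
$\delta=\eps n^{-CK}$ for a sufficiently large constant $C$.

\smallskip
\no{\em Exact counting.}
Both problems lie in \#P, and we have reduced $H'$ to $H$. Counting the perfect
matchings of a bipartite graph $G$ is \#P-complete~\cite{V}. Let $G$ have classes
$X$ and $Y$ of size $m$. For $r\ge1$, take a transitive tournament whose vertex
order consists of $X$, then $r$ new vertices, then $Y$. Reverse the arcs
corresponding to edges of $G$, and call the result $T_r$.

Deleting the new vertices from a Hamilton path of $T_r$ leaves an ordering of
$X\cup Y$ in which every descent is a reversed arc. Suppose that such an ordering
has $j$ maximal increasing runs, so that $j\le m+1$. It is extended to a Hamilton
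path by assigning each new vertex to a run. The only restriction is that a run must
receive at least one new vertex if it contains two consecutive vertices that are
adjacent in $G$. If there are $b$ such runs, the number of extensions is
$\sum_i(-1)^i\binom bi(j-i)^r$. Hence
$$H'(T_r)=\sum_{j=1}^{m+1}c_jj^r,$$
where the $c_j$ do not depend on $r$. The coefficient $c_{m+1}$ counts the
orderings with $m$ descents, so it is $m!$ times the number of perfect matchings of
$G$. We can find it from $H'(T_1),\ldots,H'(T_{m+1})$ by solving a Vandermonde
system. \qed

\end{document}
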